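# Dipole asymptotics of deep-water solitary waves by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler proved that a deep-water solitary wave with an algebraically decaying surface behaves like a dipole at infinity, and he related the dipole moment to the kinetic energy. We give a short proof, with the same error terms, that uses no boundary regularity theory. We reflect the potential across the free surface and estimate one absolutely convergent integral. The proof works in every dimension and needs no decay rate for the potential. We also show that the dipole moment is parallel to the wave velocity.

## 1. Results and background

Let $n\ge2$ and write $x=(x',x_n)$. For $\eta\in C^2(\mathbb R^{n-1})$ put
$$\Omega=\{x_n<\eta(x')\},\qquad S=\partial\Omega,\qquad \nu=(-\nabla\eta,1),\qquad \kappa=-\operatorname{div}\frac{\nabla\eta}{|\nu|}.$$
Thus $\kappa$ is the divergence of the outward unit normal. Fix $g>0$, $\sigma\ge0$ and a wave velocity $c\neq0$ with $c_n=0$. We identify horizontal vectors with vectors in $\mathbb R^{n-1}$, and write $\omega=2\pi^{n/2}/\Gamma(n/2)$ for the area of the unit sphere.

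A solitary wave has a velocity potential $\varphi\in C^2(\overline\Omega)$ satisfying
$$\Delta\varphi=0\ \text{ in }\Omega,\qquad(\nabla\varphi-c)\cdot\nu=0\ \text{ on }S,\qquad\varphi,\nabla\varphi\to0\ \text{ as }|x|\to\infty,\tag{1}$$
$$\tfrac12|\nabla\varphi|^2-c\cdot\nabla\varphi+g\eta+\sigma\kappa=0\ \text{ on }S.\tag{2}$$
The decay hypothesis is that, for some $\varepsilon\in(0,1)$,
$$D^k\eta=O(|x'|^{1-n-k-\varepsilon})\quad\text{as }|x'|\to\infty,\qquad k=0,1,2.\tag{3}$$

**Theorem 1.** *Assume (1) and (3). There is $p\in\mathbb R^n$ with $p_n=0$ such that, as $|x|\to\infty$ in $\overline\Omega$,*
$$\varphi=\frac{p\cdot x}{|x|^n}+O(|x|^{1-n-\varepsilon}),\qquad\nabla\varphi=\nabla\frac{p\cdot x}{|x|^n}+O(|x|^{-n-\varepsilon}).\tag{4}$$
*If (2) also holds, then*
$$\eta=\frac1{g|x'|^n}\Big(c\cdot p-n\frac{(c\cdot x')(p\cdot x')}{|x'|^2}\Big)+O(|x'|^{-n-\varepsilon}).\tag{5}$$

**Theorem 2.** *Assume (1)–(3). Then:*

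- **(a)** $\int_{\mathbb R^{n-1}}\eta\,dx'=0$;
- **(b)** $\frac12\int_\Omega|\nabla\varphi|^2\,dx=-\frac\omega4\,c\cdot p$;
- **(c)** *unless $\varphi\equiv0$ and $\eta\equiv0$, we have $p\ne0$ and the angular momentum is infinite;*
- **(d)** *$p$ is parallel to $c$.*

### Previous results

Wheeler [W] proved Theorem 1 and Theorem 2(a)–(c) for $n=2,3$, under the additional hypothesis $\varphi=o(|x|^{2-n})$. In two dimensions, dipole behaviour had been considered by Benjamin and Olver [BO] and by Longuet-Higgins [LH], who derived (a) and (b) formally. Sun [S] proved (a) and the bound $\eta=O(|x'|^{-2})$ in that case.

Chen, Walsh and Wheeler [CWW] extended the asymptotics to waves with localized vorticity. Their statement asks only that $D^2\eta$ be bounded, but it has a smaller exponent in the error term. We do not reprove that variant.

For $\sigma>0$, solitary waves exist in two and three dimensions [IK, BGW]. For $\sigma=0$ there are nonexistence theorems, including those of Hur [H] for $n=2$ and of Lokharu and Nilsson [LN] for $n=3$. In infinite depth the latter assumes $\varphi\in H^1(\Omega)$, which (4) supplies.

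The simplest earlier proof of Theorem 1 that I know is Wheeler's. It has five parts:

1. Apply the Kelvin transform, and show that the inverted surface is $C^2$ at the image of infinity.
2. Derive a Robin boundary condition, and check that its coefficients are Hölder continuous.
3. Prove by an energy estimate that the transformed potential is in $H^1$.
4. Remove the singular boundary point by a density lemma in $H^1$.
5. Invoke boundary Schauder theory for weak solutions of oblique derivative problems.

### What is new

The main contribution is a proof of Theorem 1 that avoids all five parts. We extend $\varphi-c\cdot x$ evenly across $S$ by an explicit reflection. The Laplacian of the extension is $\operatorname{div}F$, where $F$ is integrable, is zero in the water, and *vanishes linearly at the surface*. This vanishing makes the singular integral for $\nabla\varphi$ absolutely convergent up to $S$. The boundary gradient estimate, for which [W] needs Schauder theory, then reduces to the local integrability of $|z|^{1-n}$.

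The proof also removes the hypothesis $\varphi=o(|x|^{2-n})$ and covers all $n\ge2$. Theorem 2(d) is a supplement that I have not found in the literature, and nothing else depends on it.

Even reflection across a curved boundary is a classical device; see [F] for a recent use. The idea of using an extension whose defect vanishes at the boundary comes from Dyn'kin's pseudoanalytic extension [D]. The deduction of Theorem 2(a)–(c) from Theorem 1 follows [W].

### Tools

Besides calculus and the contraction principle, we use two textbook facts. Neither involves a boundary condition. Let $K(x)=x/(\omega|x|^n)$, the gradient of the fundamental solution of $\Delta$.

**(T1)** If $F\in L^1\cap L^\infty(\mathbb R^n;\mathbb R^n)$, then $W(x)=\int K(x-y)\cdot F(y)\,dy$ is continuous and $\Delta W=\operatorname{div}F$ in distributions. A continuous function whose distributional Laplacian vanishes is harmonic (Weyl's lemma).

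**(T2)** If $H$ is harmonic outside a ball and tends to $0$ at infinity, then there are $m\in\mathbb R$ and $q\in\mathbb R^n$, with $m=0$ if $n=2$, such that
$$D^j\Big(H-m|x|^{2-n}-\frac{q\cdot x}{|x|^n}\Big)=O(|x|^{-n-j}),\qquad j=0,1.$$
These are the first terms of the expansion of $H$ in spherical harmonics [ABR, Ch. 10].

Matrix norms are operator norms.

## 2. Proof of Theorem 1

### Step 1. The reflection

Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For large $R$ put
$$\eta_R(x')=\big(1-\chi(|x'|/R)\big)\eta(x'),\qquad\zeta(x)=\chi(x_n/|x'|)\,\eta_R(x'),\qquad\theta(x)=x_n-\zeta(x),$$
with $\zeta=0$ for $|x'|\le R$. On the support of $\zeta$ we have $|x|\le3|x'|$. So (3) gives, with $C$ independent of $R$,
$$|D^k\zeta(x)|\le C|x|^{1-n-k-\varepsilon},\qquad k=0,1,2.\tag{6}$$
For large $R$ we therefore have $|\nabla\theta-e_n|\le\frac12$ and $|\theta(x)|\le2|x|$ everywhere.

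Also $|\eta_R(x')|\le|x'|$ for large $R$. Then $\theta$ has the same sign as $x_n-\eta_R(x')$: the two are equal where $|x_n|\le|x'|$, and both have the sign of $x_n$ elsewhere. Hence $U_\pm=\{\pm\theta>0\}$ are the regions above and below the graph of $\eta_R$.

Define
$$\rho(x)=x-2\theta\,\frac{\nabla\theta}{|\nabla\theta|^2},\qquad Q(x)=I-2\,\frac{\nabla\theta\otimes\nabla\theta}{|\nabla\theta|^2}.$$
The matrix $Q$ is orthogonal, and $D\rho=Q-2\theta\,D(\nabla\theta/|\nabla\theta|^2)$. By (6),
$$|D\rho-Q|\le C\,|\theta(x)|\,|x|^{-n-1-\varepsilon}.\tag{7}$$

Both $Q$ and $D\rho$ equal $Q_0=\operatorname{diag}(1,\dots,1,-1)$ for $|x|\le R$. Elsewhere they are within $C|x|^{-n-\varepsilon}$ of $Q_0$. Fix $R$ so large that both are everywhere within $\frac12$ of $Q_0$.

By the contraction principle and the inverse function theorem, $\rho$ is a $C^1$ diffeomorphism of $\mathbb R^n$. Since $\rho(0)=0$, we have $|\rho(x)|\ge|x|/2$. The map $\rho$ fixes the graph $\{\theta=0\}$ pointwise and sends $e_n$ to $-e_n$, so it exchanges the two components $U_+$ and $U_-$.

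### Step 2. The even extension

Choose $L$ so that $U_-$ and $\Omega$ coincide in $\{|x|>L\}$. By (1), the function $\Phi=\varphi-c\cdot x$ is harmonic, has bounded gradient, and has zero normal derivative on $S$. Thus
$$\int_{U_-}\nabla\Phi\cdot\nabla\psi\,dx=0\qquad\text{for all }\psi\in C_c^1(\{|x|>L\}).\tag{8}$$
On $E=\{|x|>2L\}$ define
$$u=\Phi\ \text{ where }\theta\le0,\qquad u=\Phi\circ\rho\ \text{ where }\theta\ge0.$$
The definitions agree where $\theta=0$, so $u$ is locally Lipschitz with bounded gradient.

Let $\psi\in C_c^\infty(E)$. Apply (8) to $\psi\circ\rho^{-1}$ and change variables by $\rho$. This gives
$$\int_{U_+}A\nabla u\cdot\nabla\psi\,dx=0,\qquad A=|\det D\rho|\,(D\rho^{T}D\rho)^{-1}.$$
Adding (8) for $\psi$ itself, we obtain, in distributions,
$$\Delta u=\operatorname{div}F\ \text{ in }E,\qquad F=\begin{cases}(I-A)\nabla u&\text{in }E\cap U_+,\\0&\text{elsewhere in }\mathbb R^n.\end{cases}\tag{9}$$

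The map $M\mapsto|\det M|(M^TM)^{-1}$ is Lipschitz on $\{|M-Q_0|\le\frac12\}$ and sends orthogonal matrices to $I$. Hence $|A-I|\le C|D\rho-Q|$. If $y\in U_+$ and $\theta(x)\le0$, then $0<\theta(y)\le2|x-y|$. So (7) gives the key bound
$$|F(y)|\le C\,|x-y|\,|y|^{-n-1-\varepsilon}\qquad\text{whenever }\theta(x)\le0.\tag{10}$$
The choice $x=0$ gives
$$|F(y)|\le C|y|^{-n-\varepsilon}.\tag{11}$$
Since $F$ vanishes near the origin, $F\in L^1\cap L^\infty$.

### Step 3. The integral estimate

Let $W(x)=\int K(x-y)\cdot F(y)\,dy$ and $a=\int F\,dy$. We claim that, for $r=|x|\ge1$,
$$|D^j(W-a\cdot K)(x)|\le Cr^{1-n-j-\varepsilon}\tag{12}$$
if $j=0$, or if $j=1$ and $x\in U_-$.

Since $F$ vanishes on the open set $U_-$, we may differentiate under the integral there. In both cases the left side of (12) is therefore at most
$$\int|D^jK(x-y)-D^jK(x)|\,|F(y)|\,dy.$$
The kernel $D^jK$ is homogeneous of degree $1-n-j$. We split the integral into three parts.

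- Where $|y|\le r/2$, the kernel difference is at most $C|y|\,r^{-n-j}$. By (11), this part is at most
$$Cr^{-n-j}\int_{|y|\le r/2}|y|^{1-n-\varepsilon}\,dy.$$

- Where $|y|>r/2$ and $|x-y|\ge r/2$, the kernel difference is at most $Cr^{1-n-j}$. By (11), this part is at most
$$Cr^{1-n-j}\int_{|y|>r/2}|y|^{-n-\varepsilon}\,dy.$$

- Where $|x-y|<r/2$, the kernel difference is at most $C|x-y|^{1-n-j}$. Here $|F(y)|\le C|x-y|^j\,r^{-n-j-\varepsilon}$, by (11) if $j=0$ and by (10) if $j=1$. This part is at most
$$Cr^{-n-j-\varepsilon}\int_{|z|<r/2}|z|^{1-n}\,dz.$$

As $0<\varepsilon<1$, each bound is a constant times $r^{1-n-j-\varepsilon}$. This proves (12).

### Step 4. The expansion

By (9) and (T1), $H=u+c\cdot x-W$ is harmonic in $E$. It tends to $0$ at infinity. Indeed, $W\to0$ by (12), and $u+c\cdot x=\varphi$ where $\theta\le0$. Where $\theta>0$, we use $c_n=0$ and (6) to get
$$u+c\cdot x=\varphi(\rho(x))-2\theta\,\frac{c\cdot\nabla\zeta}{|\nabla\theta|^2}\longrightarrow0.$$

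In $E\cap\Omega$ we have $\varphi=H+W$. So (T2) and (12) give, with $p=q+a/\omega$,
$$D^j\Big(\varphi-m|x|^{2-n}-\frac{p\cdot x}{|x|^n}\Big)=O(|x|^{1-n-j-\varepsilon}),\qquad j=0,1.\tag{13}$$
By continuity this holds up to $S$.

*The coefficient $m$ is zero.* This is immediate if $n=2$, or under Wheeler's hypothesis $\varphi=o(|x|^{2-n})$. In general, (13) shows that the outward flux of $\nabla\varphi$ through $\Omega\cap\partial B_r$ tends to $(2-n)m\omega/2$. By (1) and (3), its flux through $S\cap B_r$ tends to $-\int c\cdot\nabla\eta\,dx'=0$. The two fluxes sum to zero, so $m=0$.

*The vector $p$ is horizontal.* On $S$, (13) gives $\partial_n\varphi=p_n|x|^{-n}+O(|x|^{-n-\varepsilon})$. But (1) and (3) give $\partial_n\varphi=(\nabla_{x'}\varphi-c)\cdot\nabla\eta=O(|x|^{-n-\varepsilon})$ there. Hence $p_n=0$, and (4) is proved.

*The surface.* On $S$ we have $|\nabla\varphi|^2=O(|x'|^{-2n})$ and $\kappa=O(|x'|^{-n-1-\varepsilon})$. So (2) and (4) give
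$$g\eta(x')=c\cdot\nabla\frac{p\cdot x}{|x|^n}\bigg|_{x=(x',\eta(x'))}+O(|x'|^{-n-\varepsilon}).$$
Evaluating at $(x',0)$ instead changes the right side by $O(|x'|^{-n-1})$ and yields (5). ∎

## 3. Proof of Theorem 2

Write $\hat x=x/|x|$, $\Sigma_r=\Omega\cap\partial B_r$ and $v=\nabla\varphi-c$. Let $V$ be a $C^1$ field on $\overline\Omega$ such that $\operatorname{div}V$ and $V\cdot\nu|_S$ are integrable. The divergence theorem gives
$$\int_\Omega\operatorname{div}V\,dx=\int_{\mathbb R^{n-1}}V\cdot\nu\,dx'+\lim_{r\to\infty}\int_{\Sigma_r}V\cdot\hat x\,dS.\tag{14}$$
By (3), $\Sigma_r$ differs from the lower hemisphere of radius $r$ by a set of area $O(r^{-1-\varepsilon})$. On the lower unit hemisphere $\Sigma$, symmetry gives
$$\int_\Sigma(\xi_1\cdot\hat x)(\xi_2\cdot\hat x)\,dS=\frac{\omega}{2n}\,\xi_1\cdot\xi_2\qquad(\xi_1,\xi_2\in\mathbb R^n).\tag{15}$$
In each integration by parts on $\mathbb R^{n-1}$ below, (3) makes the integrands integrable and the terms at infinity vanish.

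**(a)** Let $X$ be a constant vector, or let $X=Jx$ with $J$ skew-symmetric. Put
$$V_X=(X\cdot v)\,v-\tfrac12\big(|v|^2-|c|^2\big)X.$$
Since $Dv$ is symmetric and trace-free and $DX$ is skew, $\operatorname{div}V_X=0$. By (1) and (2),
$$V_X\cdot\nu=(g\eta+\sigma\kappa)\,X\cdot\nu\quad\text{on }S.\tag{16}$$
For $X=e_n$, (4) gives $V_X=O(|x|^{-n})$, so (14) reads $\int(g\eta+\sigma\kappa)\,dx'=0$. The curvature $\kappa$ is a divergence and integrates to zero. Hence $\int\eta\,dx'=0$.

**(b)** Take $V=\varphi v+(c\cdot x)\nabla\varphi$, so that $\operatorname{div}V=|\nabla\varphi|^2$. On $S$ we have $V\cdot\nu=-(c\cdot x')(c\cdot\nabla\eta)$, whose integral is $|c|^2\int\eta\,dx'=0$. On $\Sigma_r$, (4) gives
$$V\cdot\hat x=-n\,(c\cdot\hat x)(p\cdot\hat x)\,r^{1-n}+O(r^{1-n-\varepsilon}).$$
By (14) and (15), $\int_\Omega|\nabla\varphi|^2\,dx=-\frac\omega2\,c\cdot p$.

**(c)** If $p=0$, then $\varphi\equiv0$ by (b). Then (1) gives $c\cdot\nabla\eta=0$, and $\eta\equiv0$ because $\eta$ decays. If $p\ne0$, then (4) gives
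$$\int_{\Sigma_r}\big(x_n\nabla_{x'}\varphi-x'\,\partial_n\varphi\big)\,dS\longrightarrow p\int_\Sigma\hat x_n\,dS\ne0.$$
So these components of the angular momentum of $\Omega\cap B_r$ grow linearly in $r$.

**(d)** Take $X=Jx$, where $Jx=(p\cdot x)c-(c\cdot x)p$. This field is horizontal and depends only on $x'$, so $X\cdot\nu=-X\cdot\nabla\eta$. Since $J$ is skew,
$$\eta\,X\cdot\nabla\eta=\operatorname{div}\big(\tfrac12\eta^2X\big),\qquad\kappa\,X\cdot\nabla\eta=\operatorname{div}\Big((|\nu|-1)X-(X\cdot\nabla\eta)\frac{\nabla\eta}{|\nu|}\Big).$$
Thus (16) integrates to zero. By (14), the flux of $V_X$ through $\Sigma_r$ tends to $0$.

On $\Sigma_r$ we have $X\cdot\hat x=0$, and (4) gives
$$V_X\cdot\hat x=r\,(c\cdot J\hat x)(c\cdot\hat x)+r^{1-n}\big[(n-1)(c\cdot J\hat x)(p\cdot\hat x)-(p\cdot J\hat x)(c\cdot\hat x)\big]+O(r^{1-n-\varepsilon}).$$
The first term integrates to zero over the exact hemisphere, by (15) and $c\cdot Jc=0$. Its integral over $\Sigma_r$ is therefore $O(r^{-\varepsilon})$. Applying (15) to the second term, we find
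$$0=\frac\omega{2n}\big[(n-1)\,c\cdot Jp-p\cdot Jc\big]=\frac\omega2\big(|c|^2|p|^2-(c\cdot p)^2\big).$$
So $p$ is parallel to $c$. ∎

By (b) and (d), the velocity and the kinetic energy $\mathcal E=\frac12\int_\Omega|\nabla\varphi|^2\,dx$ determine the leading far field completely. If $\alpha$ is the angle between $x'$ and $c$, then
$$p=-\frac{4\mathcal E}{\omega|c|^2}\,c,\qquad\eta=\frac{4\mathcal E}{g\omega}\,\frac{n\cos^2\alpha-1}{|x'|^n}+O(|x'|^{-n-\varepsilon}).$$

## References

[ABR] S. Axler, P. Bourdon, W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.

[BO] T. B. Benjamin, P. J. Olver, Hamiltonian structure, symmetries and conservation laws for water waves, *J. Fluid Mech.* 125 (1982).

[BGW] B. Buffoni, M. D. Groves, E. Wahlén, Fully localised three-dimensional gravity-capillary solitary waves on water of infinite depth, *J. Math. Fluid Mech.* 24 (2022), article 55.

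[CWW] R. M. Chen, S. Walsh, M. H. Wheeler, Existence, nonexistence, and asymptotics of deep water solitary waves with localized vorticity, *Arch. Ration. Mech. Anal.* 234 (2019); arXiv:1706.00147.

[D] E. M. Dyn'kin, The pseudoanalytic extension, *J. Anal. Math.* 60 (1993).

[F] S. Fazliani, Hausdorff measure bound for the nodal sets of Neumann Laplace eigenfunctions, arXiv:2311.09686.

[H] V. M. Hur, No solitary waves exist on 2D deep water, *Nonlinearity* 25 (2012), 3301–3312.

[IK] G. Iooss, P. Kirrmann, Capillary gravity waves on the free surface of an inviscid fluid of infinite depth. Existence of solitary waves, *Arch. Ration. Mech. Anal.* 136 (1996).

[LH] M. S. Longuet-Higgins, Capillary-gravity waves of solitary type on deep water, *J. Fluid Mech.* 200 (1989).

[LN] E. Lokharu, D. Nilsson, Nonexistence of fully localized three-dimensional solitary gravity waves, arXiv:2612.05401.

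[S] S. M. Sun, Some analytical properties of capillary-gravity waves in two-fluid flows of infinite depth, *Proc. R. Soc. Lond. A* 453 (1997).

[W] M. H. Wheeler, Integral and asymptotic properties of solitary waves in deep water, *Comm. Pure Appl. Math.* 71 (2018), 1941–1956; arXiv:1604.01092.
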